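\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\Gc}{\Gamma^{\circ}_{\mathbf{t}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Second Quantisation of Multiplicative\\ Generalised Brownian Motions}
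\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
M. Gu\c t\u a and H. Maassen showed that a positive definite function $\bt$ on pair partitions has a functor of second quantisation if and only if it is multiplicative and a certain von Neumann algebra $\Gamma_\bt(\{0\})$ is trivial. We eliminate the second condition. If weak continuity of the functor is not required, multiplicativity alone is necessary and sufficient. A weakly continuous functor exists precisely when $\bt$ also satisfies an explicit inequality on diagrams with one leg. This inequality fails for a dense $G_\delta$ set of multiplicative functions, and its logical form cannot be simplified. For every multiplicative $\bt$ we also describe the centre of the field algebra over an infinite dimensional space. In particular this algebra is a factor whenever the fields are bounded.
\end{abstract}

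\section{Introduction}

Classical, fermionic and free Brownian motion all have moments which are sums over pair partitions. M. Bo\.zejko and R. Speicher \cite{BS96} took this as the definition of a ``generalised Brownian motion'': a family of symmetric operators $\om(f)$, indexed by a real Hilbert space $\K$, with a state $\rho$ such that
\begin{equation}\label{moments}
\rho(\om(f_1)\dots\om(f_n))=\sum_{\V\in\mathcal P_2(n)}\bt(\V)\prod_{(k,l)\in\V}\ip{f_k}{f_l}.
\end{equation}
In the three basic cases, and for the $q$-deformations between them \cite{BKS}, the process comes from a functor of white noise \cite{Ku}. Every space $\K$ gives a von Neumann algebra, and every contraction gives a completely positive map.

M. Gu\c t\u a and H. Maassen \cite{GM} asked for which $\bt$ such a functor exists. They considered weakly continuous functors and proposed the algebras
\[
\Gamma_\bt(\K)=M(\K\oplus\ell^2(\Z))^{\Or(\ell^2(\Z))},
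\]
where $M(\cdot)$ is the von Neumann algebra generated by the fields. Their main theorem \cite[Theorem 5.16]{GM} says that $\Gamma_\bt$ is a functor of second quantisation if and only if $\bt$ is multiplicative and $\Gamma_\bt(\{0\})=\C$. The last condition concerns a weak closure, and it is not clear how to read it from $\bt$. It is not automatic. Bo\.zejko and Gu\c t\u a \cite{BG} found multiplicative functions, related to characters of the infinite symmetric group, whose vacuum is not separating. For one family of these they nevertheless constructed functors of white noise. The separating property has also been studied for twisted Araki--Woods algebras \cite{CL}.

In Section \ref{sec.functor} we construct a functor $\Gc$ for every multiplicative $\bt$, with no assumption of boundedness or faithfulness. Its algebras are generated by bounded analogues of the generalised Wick products of \cite{GM}. Thus multiplicativity is the only obstruction, as long as continuity is not part of the definition.

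In Section \ref{sec.continuity} we decide when there is a continuous functor. Let $x$ run over linear combinations of diagrams with one unpaired point, let $x^*$ be the mirror image of $x$, and let $d_0$ be the diagram consisting of a single point. The main result, Theorem \ref{main}, states that a continuous functor exists if and only if $\bt$ is multiplicative and for every $\ep>0$ there is a $C$ such that
\begin{equation}\label{criterion}
|\bt(d_0\cdot x)|\le \ep\,\bt(x^*\cdot x)^{1/2}+C\,\bt(x\cdot x^*)^{1/2}\qquad\text{for all }x.
\end{equation}
The dot joins the two unpaired points. More precisely, we define a number $\beta(\bt)\in[0,1]$ which equals $1$ exactly when (\ref{criterion}) holds, and $0$ exactly when the fields act irreducibly.

The examples of Section \ref{sec.examples} show that this answer is sharp. A generic multiplicative function has $\beta(\bt)=0$. Moreover the set defined by (\ref{criterion}) is a complete $F_{\sigma\delta}$ set, so none of the three quantifiers can be dispensed with.

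In the last section we turn to factoriality. A sufficient condition is given in \cite[Theorem 6.3]{GM} for bounded fields and a tracial vacuum. Factoriality is known for the $q$-deformed algebras \cite{BKS,Sn,Ri}, there also for finite dimensional $\K$, which we do not treat. For infinite dimensional $\K$ and any multiplicative $\bt$ we show that the centre of $M(\K)$ is the algebra of $G$-invariant functions of a classical Gaussian process over $H\otimes\K$, for a compact group $G\subset\Or(H)$. It follows that bounded fields always generate a factor. We also determine which pairs $(G,H)$ occur under condition (\ref{criterion}).

\section{Definitions and description of the field algebras}

All Hilbert spaces are separable, and inner products are linear in the second variable. We write $\ell$ for the real space $\ell^2(\Z)$ and $P_L$ for the projection onto a subspace $L$. The function $\bt$ equals $1$ on the empty partition and on a single pair. It is \textit{multiplicative} if $\bt(\V_1\cup\V_2)=\bt(\V_1)\bt(\V_2)$ whenever $\V_2$ is a pair partition of an interval. Statements in \cite{GM} are numbered as in the arXiv version.

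\begin{definition}{\rm
A \textit{diagram with $n$ legs} is a finite ordered set in which $n$ points, the legs, are labelled $1,\dots,n$ and the other points are paired. Reversing the order of $d$ gives the diagram $d^*$. Placing $d'$ to the right of $d$ gives the diagram $dd'$. If both have $n$ legs, joining equally labelled legs in $dd'$ gives the pair partition $d\cdot d'$. We denote by $\D_n$ the complex span of the diagrams with $n$ legs, and extend $*$ antilinearly.}
\end{definition}

By \cite[Theorem 3.2]{GM}, $\bt$ is positive definite if and only if $\ip xy=\bt(x^*\cdot y)$ is positive semidefinite on every $\D_n$. Let $V_n$ be the resulting Hilbert space. The Fock space $\F(\K)=\bigoplus_nV_n\otimes_s\K_\C^{\otimes n}$ is the closed span of vectors $\psi(d;f_1,\dots,f_n)$ with
\[
\ip{\psi(d;\mathbf f)}{\psi(d';\mathbf g)}=\sum_{\pi\in \mathrm S(n)}\ip{d}{\pi d'}\prod_i\ip{f_{\pi(i)}}{g_i},
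\]
where $\pi$ relabels the legs. Such a vector is obtained from the vacuum $\Omega$ by putting $a^*(f_i)$ at the $i$-th leg and $a(e),a^*(e)$ at the two ends of each pair, with a new orthonormal vector $e$ for each pair. The fields $\om(f)=a(f)+a^*(f)$ act on the space $D$ of vectors with finitely many particles. We use the following facts from \cite[Sections 4 and 5]{GM}.

\medskip\noindent
(F1) A contraction $T$ induces a contraction $\F(T):\psi(d;\mathbf f)\mapsto\psi(d;T\mathbf f)$. The functor $\F$ preserves adjoints and weak and strong limits. For $L\subset\K$ the subspace $\F(L)$ reduces $\om(f)$, $f\in L$. For orthogonal $O$ we have $\F(O)\om(f)\F(O)^*=\om(Of)$.

\medskip\noindent
(F2) Let $\K$ be infinite dimensional. For a polynomial $A$ in the fields, $(A\Omega,A^*\Omega)$ is a sum of pairs $(c\,\psi(d;\mathbf f),\bar c\,\psi(d^*;\mathbf f))$. Conversely each such pair is a weak limit of pairs $(A\Omega,A^*\Omega)$. Here $A$ is a combination of monomials obtained from $d$ as follows. Some legs $i,j$ are joined, with coefficient $-\ip{f_i}{f_j}$. The remaining legs carry the fields $\om(f_i)$. The pairs carry the fields of orthonormal vectors which tend weakly to zero, and these may be taken in any infinite dimensional subspace.

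\medskip\noindent
(F3) Let $\bt$ be multiplicative. Then $V_0=\C\Omega$, the fields are essentially selfadjoint on $D$, and $W(f)=e^{i\om(f)}$ is defined. For $\xi\in D$, the vector $W(f_1)\dots W(f_n)\xi$ is given by the absolutely convergent product of the exponential series.

\medskip
For multiplicative $\bt$ juxtaposition satisfies $\|xy\|=\|x\|\,\|y\|$, and $|\bt|\le1$. For $x\in\D_1$ define $a_x^*(f)\psi(d;\mathbf g)=\psi(xd;f,\mathbf g)$, with adjoint $a_x(f)$. Since $y\mapsto xy$ is $\|x\|$ times an isometry, the proof of \cite[Proposition 5.10]{GM} gives
\begin{equation}\label{bound}
\|a_x^*(f)\xi\|\le\sqrt{n+1}\,\|x\|\,\|f\|\,\|\xi\|\qquad\text{for $n$-particle vectors }\xi .
\end{equation}

Let $M(\K)$ be the von Neumann algebra generated by the $W(f)$ on $\F(\K)$, with vacuum state $\rho$. For $L\subset\K$ let $M_L\subset M(\K)$ be generated by the $W(f)$ with $f\in L$. A \textit{monomial vector} is a vector $\om(g_1)\dots\om(g_m)\Omega$.

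\begin{lemma}\label{basic}
Let $\bt$ be multiplicative.

\noindent{\rm a)} The matrix element of $W(f_1)\dots W(f_n)$ between two monomial vectors is a continuous function of the Gram matrix of all the vectors involved.

\noindent{\rm b)} For each polynomial $A$ in the fields over $L$ there are $X_k\in M_L$ with $X_k\xi\to A\xi$ and $X_k^*\xi\to A^*\xi$ for all $\xi\in D$.

\noindent{\rm c)} If $\dim L=\infty$, then $M_L\Omega$ is dense in $\F(L)$ and
\[
\ip{\xi}{b\eta}=\rho(b)\ip\xi\eta\qquad(\xi,\eta\in\F(L),\ b\in M_{L^\perp}).
\]
In particular $\om(h)$ is isometric on $\F(L)$ for every unit vector $h\perp L$.
\end{lemma}

\pf By (\ref{bound}) the series in (F3) converge uniformly when the vectors are bounded, and their terms are given by (\ref{moments}). This proves a). For b), replace each $\om(f)$ by the difference quotient $-ik(W(f/k)-1)$. The density in c) follows from b) and (F2). It suffices to check the formula for monomial vectors and a product $b$ of exponentials. In each term of the series the fields coming from $b$ fill an interval and are paired among themselves, so multiplicativity applies.
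\qed

Every contraction of an infinite dimensional space is a weak limit of a sequence of orthogonal operators. If $L$ has infinite codimension, then $P_L$ is such a limit of operators which fix $L$ pointwise. If a vector $\Omega$ is separating for a von Neumann algebra, a bounded net $X_\alpha$ in it converges weakly as soon as $X_\alpha\Omega$ does. We use these facts without further mention.

\section{Second quantisation}\label{sec.functor}

The following definition does not prescribe the algebras, so that the necessity statements below apply to every possible construction.

\begin{definition}\label{def.quant}{\rm
A \textit{quantisation} of $\bt$ is a functor $\Gamma$ from real Hilbert spaces with contractions to von Neumann algebras with normal states $\rho$, the morphisms being normal unital completely positive state preserving maps. It is equipped with selfadjoint operators $\om_\K(f)$, $f\in\K$, affiliated with $\Gamma(\K)$, such that:

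\noindent i) $\Gamma(\{0\})=\C$;

\noindent ii) for an isometry $I:\K\to\K'$, the map $\Gamma(I)$ is a $*$-homomorphism which takes $e^{is\om_\K(f)}$ to $e^{is\om_{\K'}(If)}$;

\noindent iii) the GNS vector of $\rho$ lies in the domain of every product of the operators $\om_\K(f)$, and (\ref{moments}) holds.

\noindent It is \textit{continuous} if $\Gamma(T_n)(X)\to\Gamma(T)(X)$ weakly whenever $T_n\to T$ weakly.}
\end{definition}

A continuous quantisation is a functor of white noise in the sense of \cite{GM}. The next statement extends \cite[Corollary 5.8]{GM}, whose proof uses continuity.

\begin{proposition}\label{necessary}
If $\bt$ has a quantisation, then $\bt$ is multiplicative.
\end{proposition}

\pf Let $I_1,I_2$ be the inclusions of the summands of $\K_1\oplus\K_2$. Since $\Gamma(I_1^*)\Gamma(I_1)$ is the identity, the range of $\Gamma(I_1)$ lies in the multiplicative domain of $\Gamma(I_1^*)$. The operator $I_1^*I_2$ factors through $\{0\}$, so $\Gamma(I_1^*)\Gamma(I_2)(x)=\rho(x)1$. Hence
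\[
\rho\big(\Gamma(I_1)(a)\,\Gamma(I_2)(x)\,\Gamma(I_1)(b)\big)=\rho(ab)\rho(x).
\]
Take for $a,x,b$ products of unitaries $e^{is_k\om(f_k)}$ and differentiate at $s_k=0$, from right to left. This gives the same identity for monomials. Now give each pair of $\V_1\cup\V_2$ its own orthonormal vector, chosen in $\K_j$ for the pairs of $\V_j$.
\qed

From now on $\bt$ is multiplicative. Put $\hat\K=\K\oplus\ell$.

\begin{definition}{\rm
Let $f_1,\dots,f_n\in\K$, let $u_1,\dots,u_n$ be vectors of an auxiliary real Hilbert space $U$, and let $P:\hat\K\oplus U\to\hat\K$ be the projection. Define an operator on $\F(\hat\K)$ by
\[
w(\mathbf f;\mathbf u)=\F(P)\,W(f_1+u_1)\dots W(f_n+u_n)\,\F(P)^*.
\]
We denote by $\Gc(\K)$ the von Neumann algebra generated by all these operators.}
\end{definition}

\begin{lemma}\label{generators}
The operator $w(\mathbf f;\mathbf u)$ depends on $\mathbf u$ only through its Gram matrix. The linear span of these operators is a unital $*$-algebra. Moreover $\Gc(\K)\subset\Gamma_\bt(\K)$ and $\Gc(\{0\})=\C$.
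\end{lemma}

\pf The first claim follows from Lemma \ref{basic} a). The family is clearly closed under adjoints. Let $\mathbf u$ and $\mathbf u'$ lie in orthogonal spaces $U$ and $U'$. The product of the projections onto $\F(\hat\K\oplus U)$ and $\F(\hat\K\oplus U')$ is the projection onto $\F(\hat\K)$. Therefore
\begin{equation}\label{product}
w(\mathbf f;\mathbf u)\,w(\mathbf f';\mathbf u')=w(\mathbf f\mathbf f';\mathbf u\mathbf u'),
\end{equation}
where the lists are concatenated. If the isometries $I_m:U\to\hat\K$ tend weakly to zero, Lemma \ref{basic} a) gives
\begin{equation}\label{wlimit}
w(\mathbf f;\mathbf u)=\mathop{\mathrm{w{-}lim}}_{m\to\infty}\prod_kW(f_k+I_mu_k)\in M(\hat\K).
\end{equation}
This operator commutes with $\F(1\oplus O)$ for $O\in\Or(\ell)$, so it belongs to $\Gamma_\bt(\K)$. Finally $w(0;\mathbf u)$ is scalar by Lemma \ref{basic} c).
\qed

\begin{theorem}\label{exist}
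For every multiplicative positive definite $\bt$, the algebras $\Gc(\K)$ with their vacuum states form a quantisation of $\bt$. For $X\in\Gc(\K)$ one has $X\Omega\in\F(\K)$ and $\Gc(T)(X)\Omega=\F(T)X\Omega$.
\end{theorem}

\pf For a contraction $T:\K\to\K'$ put $R=(1-T^*T)^{1/2}$. The isometry $f\mapsto Tf\oplus Rf$ from $\K$ to $\hat\K'\oplus\K$ has a range of infinite codimension. So it extends to an orthogonal operator $O:\hat\K\to\hat\K'\oplus\K$. Let $P$ be the projection onto $\hat\K'$ and put, as in \cite{GM},
\[
\Gc(T)(X)=\F(PO)X\F(PO)^*.
\]
This map is normal, unital, completely positive and state preserving. It satisfies
\begin{equation}\label{action}
\Gc(T)\,w(\mathbf f;\mathbf u)=w(T\mathbf f;R\mathbf f\oplus\mathbf u).
\end{equation}
Hence it maps $\Gc(\K)$ into $\Gc(\K')$ and does not depend on $O$. Formula (\ref{action}) replaces $\mathbf f$ by $T\mathbf f$ and keeps the Gram matrix of $\mathbf f\oplus\mathbf u$ fixed. By Lemma \ref{generators} this description determines the result, and it is stable under composition. So $\Gc$ is a functor.

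For an isometry $R=0$, and then $\Gc(T)$ is multiplicative by (\ref{product}) and normality. The fields are affiliated with $\Gc(\K)$ because $W(f)=w(f;0)$. The statements about $X\Omega$ hold for the generators by (F1), and extend by normality.
\qed

\section{Continuity and diagrams with one leg}\label{sec.continuity}

The reflection $x\mapsto x^*$ need not define an operator on $V_1$. We measure this failure at the single vector $d_0$.

\begin{definition}{\rm For multiplicative positive definite $\bt$ put
\[
\beta(\bt)=\sup_{\lambda>0}\ \inf_{x\in\D_1}\big(\|d_0-x\|^2+\lambda\|x^*\|^2\big)\in[0,1].
\]
Let $\mathcal R_1$ be the closure of $\{(x,x^*):x\in\D_1\}$ in $V_1\oplus V_1$, and let $N=\{v:(v,0)\in\mathcal R_1\}$.}
\end{definition}

The set $\mathcal R_1$ is a closed real subspace, so it is weakly closed. It is invariant under $(v,v')\mapsto(v',v)$ and $(v,v')\mapsto(cv,\bar cv')$. In particular $N$ is a complex subspace.

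\begin{lemma}\label{distance}
We have $\beta(\bt)=\mathrm{dist}(d_0,N)^2$. Condition {\rm(\ref{criterion})} holds if and only if $\beta(\bt)=1$.
\end{lemma}

\pf Each infimum is at most $\mathrm{dist}(d_0,N)^2$. As $\lambda\to\infty$, approximate minimisers $x$ are bounded and satisfy $x^*\to0$. Their weak cluster points lie in $N$, which gives the opposite inequality.

Thus $\beta(\bt)=1$ means $d_0\perp N$, and this follows at once from (\ref{criterion}). If (\ref{criterion}) fails for some $\ep$, there are $x_k$ of norm one with $|\ip{d_0}{x_k}|>\ep+k\|x_k^*\|$. A weak cluster point then lies in $N$ and is not orthogonal to $d_0$.
\qed

Write $M=M(\ell)$ and $\F=\F(\ell)$. Let $s\in M$ be the support of the vacuum state, that is, the projection onto $\overline{M'\Omega}$.

\begin{proposition}\label{support}
The projection $s$ preserves the number of particles, and $\|s\,\om(f)\Omega\|^2=\beta(\bt)$ for every unit vector $f$.
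\end{proposition}

\pf Let $\mathcal R$ be the closure of $\{(X\Omega,X^*\Omega):X\in M\}$. We first recall the standard fact
\begin{equation}\label{multivalued}
(1-s)\F=\{\eta:(\eta,0)\in\mathcal R\}.
\end{equation}
Indeed, if $X_k\Omega\to\eta$ and $X_k^*\Omega\to0$, then $\ip{Y\Omega}{\eta}=\lim\ip{X_k^*\Omega}{Y^*\Omega}=0$ for $Y\in M'$. Conversely, if $\eta\in(1-s)\F$ and $X_k\Omega\to\eta$, then $(1-s)X_k\Omega\to\eta$ and $((1-s)X_k)^*\Omega=0$.

By the Kaplansky density theorem, (F3) and Lemma \ref{basic} b), one may replace $M$ by the polynomials in the definition of $\mathcal R$. By (F2), $\mathcal R$ is then the closed real span of the pairs $(c\,\psi(d;\mathbf f),\bar c\,\psi(d^*;\mathbf f))$.

Let $Q$ be the projection onto the $n$-particle space, or onto $\psi(V_1;f)$. Then $Q\oplus Q$ maps each of these pairs to a pair of the same kind, so it preserves $\mathcal R$. By (\ref{multivalued}), $Q$ commutes with $s$. For the second choice of $Q$, the space $(Q\oplus Q)\mathcal R$ is the image of $\mathcal R_1$ under the isometry $v\mapsto\psi(v;f)$. Hence $(1-s)Q\F=\psi(N;f)$. Since $\om(f)\Omega=\psi(d_0;f)$, the result follows from Lemma \ref{distance}.
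\qed

\begin{proposition}\label{extremes}
The vacuum is separating for $M$ if and only if $\beta(\bt)=1$. One has $M=\mathcal B(\F)$ if and only if $\beta(\bt)=0$.
\end{proposition}

\pf Both ``only if'' statements follow from Proposition \ref{support}.

Let $\beta(\bt)=1$, so that $\om(f)\Omega\in s\F$ for all $f$. For $\eta\in(1-s)D\subset D$ and $Y\in M'$ we have
\[
\ip{\om(f)\eta}{Y\Omega}=\ip{\eta}{Y\om(f)\Omega}=0.
\]
So $(1-s)D$ is invariant under the fields. It is orthogonal to $\Omega$, hence to all monomial vectors, and therefore $s=1$.

Let $\beta(\bt)=0$ and $Y\in M'$. Consider the operators $A:D\to D$ which have an adjoint $A^\dagger:D\to D$ and satisfy
\[
\ip{A^\dagger\xi}{Y\eta}=\ip{\xi}{YA\eta}\qquad(\xi,\eta\in D).
\]
They form an algebra $\mathcal C$ which contains the fields. It is closed under limits in which $A_k\xi$ and $A_k^\dagger\xi$ converge weakly, for all $\xi\in D$, to vectors in $D$.

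Let $d$ be a diagram with one leg, and take the monomials with $\om(f)$ at the leg and with pair vectors tending weakly to zero. In the limit each pair contributes an annihilator at its left end and a creator at its right end, while the leg contributes $a^*(f)+a(f)$. So these monomials converge in the above sense to $a_d^*(f)+a_{d^*}(f)$. Hence $a_x^*(f)+a_{x^*}(f)\in\mathcal C$ for all $x\in\D_1$.

Since $d_0\in N$, there are $x_k\to d_0$ with $x_k^*\to0$. By (\ref{bound}) we get $a^*(f)\in\mathcal C$, and then also $a(f)\in\mathcal C$. If $A$ is a monomial with more creators than annihilators, it follows that $\ip{A\Omega}{Y\Omega}=\ip{\Omega}{YA^\dagger\Omega}=0$. These vectors $A\Omega$ span a dense subspace of $\Omega^\perp$. So $Y\Omega\in\C\Omega$, and $Y$ is scalar because $\Omega$ is cyclic for $M$.
\qed

\begin{proposition}\label{continuity}
If $\bt$ has a continuous quantisation, then $\Omega$ is separating for $M$. Conversely, if $\Omega$ is separating, then $\Gc$ is continuous and $\Gc(\K)=\Gamma_\bt(\K)$ for all $\K$.
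\end{proposition}

\pf Let $\Gamma$ be continuous and let $S$ be the shift of $\ell$. Let $B\subset\Gamma(\ell)$ be generated by the fields, and let $e\in B$ be the support of $\rho|_B$. The automorphism $\Gamma(S)$ preserves $B$ and $\rho$, so it fixes $e$. Since $S^n\to0$ weakly, $e=\Gamma(0)(e)=\rho(e)1=1$. Thus $\rho$ is faithful on $B$.

The norms of the monomial vectors in the GNS representation are given by (\ref{moments}). So these vectors are entire for the fields, and the expansion in (F3) holds for them. Consequently $\rho$ has the same values on products of exponentials as the Fock vacuum. The GNS representation of $(B,\rho)$ is therefore $(M,\Omega)$, and $\Omega$ is separating.

Conversely let $\Omega$ be separating. It is then separating for each $M(\hat\K)$. If $T_n\to T$ weakly, then $\Gc(T_n)(X)\Omega=\F(T_n)X\Omega$ converges weakly to $\Gc(T)(X)\Omega$. This proves continuity.

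For $X\in M(\hat\K)$ the operators $\F(1\oplus S^n)X\F(1\oplus S^n)^*$ converge weakly to an element $E(X)$ with $E(X)\Omega=\F(P_\K)X\Omega$. The map $E$ is weakly continuous on bounded sets. By (\ref{wlimit}) it sends products of exponentials into $\Gc(\K)$, so its range lies in $\Gc(\K)$. As $E$ fixes $\Gamma_\bt(\K)$, we get $\Gamma_\bt(\K)\subset\Gc(\K)$.
\qed

The support $s$ is invariant under $\Or(\ell)$, so it belongs to $\Gamma_\bt(\{0\})$. If this algebra is trivial, then $s=1$. Combining this remark with the results of the last two sections gives the main theorem.

\begin{theorem}\label{main}
Let $\bt$ be a positive definite function on pair partitions. Then $\bt$ has a quantisation if and only if it is multiplicative. For multiplicative $\bt$ the following are equivalent:

\noindent{\rm a)} $\bt$ has a continuous quantisation;

\noindent{\rm b)} $\Gamma_\bt(\{0\})=\C$;

\noindent{\rm c)} the vacuum is separating for $M(\ell)$;

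\noindent{\rm d)} $\beta(\bt)=1$;

\noindent{\rm e)} for every $\ep>0$ there is a $C$ such that {\rm(\ref{criterion})} holds.

\noindent In that case $\Gc=\Gamma_\bt$, and this functor is continuous.
\end{theorem}

\noindent\textbf{Remarks.} 1) If $\bt$ is invariant under cyclic rotations, then $\bt(d_0\cdot x)=\bt(x\cdot d_0)$. So (\ref{criterion}) holds with $C=1$ by the Cauchy--Schwarz inequality.

\noindent 2) If $\dim\K=\infty$, the isometries in (\ref{wlimit}) can be chosen with range in $\K$. When $\beta(\bt)=1$, restriction to $\F(\K)$ therefore identifies $\Gamma_\bt(\K)$ with $M(\K)$.

\section{Examples}\label{sec.examples}

We twist a given function by a kernel on the crossings, in the manner of the $q_{ij}$-relations \cite{BS94} and of the $q$-product \cite{Gu}. Let $(\Xi,m)$ be a probability space of colours and $\Xi_0\subset\Xi$ a measurable subset. Let $q$ be a measurable kernel on $\Xi$ with $q(y,z)=\overline{q(z,y)}$ and $|q|\le1$. For pairs $\pi=(l,r)$ and $\pi'=(l',r')$ write $\pi\prec\pi'$ if $l<l'<r<r'$. Given a multiplicative positive definite $\bt$, put
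\[
\bt'(\V)=\int_{\Xi^\V}\bt(\{\pi\in\V:y_\pi\in\Xi_0\})\prod_{\pi\prec\pi'}q(y_\pi,y_{\pi'})\prod_\pi dm(y_\pi).
\]
For a diagram $d$ with $n$ legs and $z\in\Xi^n$ put
\[
\Lambda_zd=\int d_{z,y}\prod_{\pi\prec\pi'}q(y_\pi,y_{\pi'})\prod_{\pi\text{ embraces leg }i}q(z_i,y_\pi)\prod_\pi dm(y_\pi).
\]
Here $\pi,\pi'$ run over the pairs of $d$, and $d_{z,y}$ consists of the legs and pairs whose colour lies in $\Xi_0$.

\begin{lemma}\label{twist}
The function $\bt'$ is multiplicative and positive definite, and
\begin{equation}\label{twistip}
\ip d{d'}_{\bt'}=\int_{\Xi^n}\ip{\Lambda_zd}{\Lambda_zd'}_\bt\prod_{\{i,j\}}k_{ij}(d,d')\,dm^{\otimes n}(z).
\end{equation}
Here $k_{ij}=1$ if the legs $i,j$ have the same order in $d$ and $d'$. If $i$ precedes $j$ in $d'$ and follows it in $d$, then $k_{ij}=q(z_i,z_j)$.
\end{lemma}

\pf Pairs which fill an interval cross no other pair, so $\bt'$ is multiplicative. To get (\ref{twistip}), condition on the colours of the $n$ joined legs in $d^*\cdot d'$. The crossings between joined legs give the factors $k_{ij}$. The other crossings give the factors in $\Lambda_zd'$ and the conjugates of those in $\Lambda_zd$. Each $k_{ij}$ is a positive definite kernel in $(d,d')$, since it takes its values from a hermitian $2\times2$ matrix with unit diagonal and off-diagonal entries of modulus at most one. Schur's product theorem finishes the proof.
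\qed

Let $\mathcal M$ be the set of multiplicative positive definite functions. It is compact and metrisable in the topology of pointwise convergence.

\begin{theorem}\label{generic}
The set $\{\bt:\beta(\bt)=0\}$ is a dense $G_\delta$ in $\mathcal M$. Thus for generic multiplicative $\bt$ the fields act irreducibly and there is no continuous quantisation.
\end{theorem}

\pf The set is the intersection over $n$ of the open sets
\[
\{\bt:\inf_x(\|d_0-x\|^2+n\|x^*\|^2)<1/n\}.
\]
To prove density, twist a given $\bt$ with $\Xi=\{0,1,2\}$, $\Xi_0=\{0\}$, $m=(1-2\ep,\ep,\ep)$, where $0<\ep<1/2$, and
\[
q=\begin{pmatrix}1&i&-i\\-i&1&0\\ i&0&-1\end{pmatrix}.
\]
Then $\bt'\to\bt$ as $\ep\to0$. We show that $\beta(\bt')=0$.

By (\ref{twistip}) the map $x\mapsto(\Lambda_0x,\Lambda_1x,\Lambda_2x)$ embeds $V_1(\bt')$ in $V_1(\bt)\oplus\C\oplus\C$, with the weights $m$. It sends $d_0$ to $v_0+v_1+v_2$, where $v_0=(d_0,0,0)$, $v_1=(0,1,0)$ and $v_2=(0,0,1)$. Below, $\mathcal R_1$ and $N$ refer to $\bt'$.

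For $x\in\D_1$ let $\theta x$ be obtained by adding a pair which embraces the whole diagram, as in \cite[Section 6]{GM}. This operation commutes with $*$. It defines a contraction $\theta_\bt$ on $V_1(\bt)$, because $\ip y{\theta x}$ is the inner product of $d_0y$ and $xd_0$ with suitably labelled legs. Summing over the colour of the new pair, we find that on $V_1(\bt')$ it acts as
\[
(1-2\ep)\theta_\bt\oplus\lambda\oplus(-\lambda),\qquad\lambda=\ep-i(1-2\ep).
\]
The four points $\pm\lambda,\pm\bar\lambda$ are distinct, and $|\lambda|>1-2\ep$. Choose a polynomial $p$ which equals $1$ at $\lambda$ and $0$ at the other three points. Put $x_k=(\theta/\lambda)^kp(\theta)d_0$. Then $x_k\to v_1$ and $x_k^*\to0$, so $v_1\in N$. In the same way $v_2\in N$. Hence $\mathcal R_1$ contains $(v_1,v_1)$ and $(v_2,v_2)$. Since it contains $(d_0,d_0)$, it contains $(v_0,v_0)$.

Let $y_k\in\D_1$ be obtained from $x_k^*d_0x_k$ by joining the two outer legs. Then $y_k^*=y_k$. For $d\in\D_1$ we have $\ip d{y_k}=\ip{x_kd}{d_0x_k}$, where the leg of $d$ is matched with that of $d_0$. So $\|y_k\|\le\|x_k\|^2$. By (\ref{twistip}),
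\[
\ip d{y_k}=\sum_{y,z}m(y)m(z)\,q(z,y)\,\ip{\Lambda_yx_k\,\Lambda_zd}{\Lambda_zd_0\,\Lambda_yx_k}_\bt .
\]
Since $x_k\to v_1$, only the terms with $y=1$ survive in the limit. Thus $y_k\to\ep(iv_0+v_1)$ weakly. It follows that $(iv_0,iv_0)\in\mathcal R_1$, and multiplication by $-i$ gives $(v_0,-v_0)\in\mathcal R_1$. Hence $v_0\in N$, and so $d_0\in N$.
\qed

In the next family $\beta$ can be computed. Let $m$ be a probability measure on the closed unit disc of $\R^2$, and let $\check m$ be its image under $z\mapsto-z$. Put $\sigma(z,y)=z_1y_2-z_2y_1$ and
\[
\bt_m(\V)=\int\prod_{\pi\prec\pi'}i\sigma(y_\pi,y_{\pi'})\prod_\pi dm(y_\pi).
\]
This is the case $\Xi_0=\emptyset$, $q=i\sigma$ of Lemma \ref{twist}.

\begin{proposition}\label{plane}
Suppose that $m$ has barycentre $b\ne0$ and is not carried by $\R b$. Then $\beta(\bt_m)$ is the total mass of the part of $m$ which is absolutely continuous with respect to $\check m$. In particular $\bt_m$ has a continuous quantisation if and only if $m$ and $\check m$ are equivalent.
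\end{proposition}

\pf For $x\in\D_1$ the function $F_x(z)=\Lambda_zx$ is a polynomial, and $\|x\|^2=\int|F_x|^2dm$. From the definition we get $F_{x^*}(z)=\overline{F_x(-z)}$, so $\|x^*\|^2=\int|F_x|^2d\check m$.

Substituting one diagram for the leg of another multiplies the functions $F$. So they form a unital algebra. One pair over the leg gives the linear form $i\sigma(z,b)$. Adding a second pair, which crosses the first on the right of the leg, gives $-\int\sigma(z,y)\sigma(y,b)\,dm(y)$. The first form is nonzero and vanishes at $b$. The second takes the value $\int\sigma(y,b)^2dm(y)>0$ at $b$. Hence every polynomial is an $F_x$.

Let $\phi$ and $\check\phi$ be the densities of $m$ and $\check m$ with respect to $\nu=m+\check m$. Polynomials are dense in $L^2(\nu)$, so the infimum defining $\beta$ can be computed pointwise. It equals $\int\lambda\phi\check\phi/(\phi+\lambda\check\phi)\,d\nu$, which increases to $m\{\check\phi>0\}$.
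\qed

It follows that $\beta$ takes every value in $[0,1]$. For instance, the uniform measure on the two basis vectors gives $\beta=0$.

\begin{corollary}
The functions which have a continuous quantisation form a complete $F_{\sigma\delta}$ subset of $\mathcal M$. In particular this set is not a countable union of $G_\delta$ sets.
\end{corollary}

\pf Condition (\ref{criterion}) exhibits the set as an $F_{\sigma\delta}$. The infinite $0$--$1$ matrices $\alpha$ with finitely many ones in each row form a complete $F_{\sigma\delta}$ set \cite[23.A]{Ke}. We reduce it continuously to ours.

Choose disjoint copies $C_j$, $j\ge1$, of $\{0,1\}^{\mathbb N}$ in the open first quadrant of the disc. Let $\mu_{\alpha,j}$ be the product measure on $C_j$ whose $k$-th factor is $(\frac12,\frac12)$ if $\alpha_{jk}=0$ and $(\frac13,\frac23)$ otherwise. By Kakutani's theorem \cite{Ka}, $\mu_{\alpha,j}$ is equivalent to $\mu_{0,j}$ exactly when row $j$ has finitely many ones. Let $m_0$ give mass $7/10$ to $(1,0)$ and $1/10$ to each of $(-1,0)$ and $(0,\pm1)$. Put
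\[
m_\alpha=\tfrac9{10}m_0+\tfrac1{20}\sum_j2^{-j}(\mu_{\alpha,j}+\check\mu_{0,j}).
\]
Proposition \ref{plane} applies to $m_\alpha$, and the continuous map $\alpha\mapsto\bt_{m_\alpha}$ is the required reduction.
\qed

\section{The centre of the field algebra}

In this section $\bt$ is any multiplicative positive definite function, $\dim\K=\infty$, and $Z$ is the centre of $M=M(\K)$. The vacuum is separating for $Z$. We regard the vectors of $L^2(Z)=\overline{Z\Omega}$ as random variables, and also as operators affiliated with $Z$.

Let $O_n\to T$ weakly and $z\in Z$. Then $\F(O_n)z\F(O_n)^*$ converges weakly to the element of $Z$ with vector $\F(T)z\Omega$. So $\F(T)$ acts on $L^2(Z)$ as a Markov operator. In particular $\F(P_L)$ acts as the conditional expectation $E_L$ onto $Z_L=\{z:z\Omega\in\F(L)\}$. If $T$ is the identity on $L$, then $\F(T)$ is $Z_L$-linear on $L^2(Z)$. If $L$ has infinite codimension, we can take $O_n\to P_L$ fixing $L$ pointwise. This shows that $Z_L$ leaves $\F(L)$ invariant and that
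\begin{equation}\label{compress}
\ip\xi{z\eta}=\ip\xi{E_L(z)\eta}\qquad(\xi,\eta\in\F(L)).
\end{equation}

We call $L$ \textit{large} if its dimension and codimension are both infinite. For a unit vector $h\perp L$ let $\E(L,h)$ be the space of those $X\in L^2(Z)\cap\F(L\oplus\R h)$ which have exactly one particle in the direction $h$. It is the eigenspace of $\F(P_L+\frac12P_{\R h})$ in $L^2(Z)$ for the eigenvalue $\frac12$. So it is a $Z_L$-module, closed under complex conjugation.

Let $\K=L\oplus\K_1$, where $\K_1$ has an infinite orthonormal basis $(h_j)$. A vector of $\F(L\oplus\mathrm{lin}(h_1,\dots,h_n))$ is \textit{multilinear of order $n\ge0$} if it has exactly one particle in each direction $h_1,\dots,h_n$.

\begin{lemma}\label{polar}
A closed $\Or(\K_1)$-invariant subspace of $\F(\K)$ is generated, as an invariant subspace, by its multilinear vectors.
\end{lemma}

\pf By taking an orthogonal complement, it suffices to find a nonzero multilinear vector in a nonzero invariant subspace. Such a subspace is invariant under $\F(1\oplus T)$ for all contractions $T$ of $\K_1$. Hence it is invariant under the projections onto the multilinear vectors of each order.

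A nonzero vector $\xi$ in it is not orthogonal to some $\psi(d;k_1,\dots,k_n,\mathbf l)$ with $k_j\in\K_1$ and $\mathbf l$ in $L$. Choose a contraction $T$ with $T^*h_j=ck_j$ for $j\le n$, where $c>0$. Then $\F(1\oplus T)\xi$ is not orthogonal to the multilinear vector $\psi(d;h_1,\dots,h_n,\mathbf l)$.
\qed

Now let $L$ be large and $h\in\K_1$ a unit vector. The Gram--Schmidt procedure over $Z_L$ gives real $X_a\in\E(L,h)$ and projections $p_a\in Z_L$ with $E_L(X_aX_b)=\delta_{ab}p_a$, such that the $X_a$ generate $\E(L,h)$ as a closed module. For $k\in\K_1$ of norm at most one put $X_a(k)=\F(P_L+|k\rangle\langle h|)X_a$. This is linear in $k$, and we extend it linearly to $\K_1$. The following is a form of Freedman's theorem on rotatable sequences, see \cite{Kal}.

\begin{lemma}\label{gauss}
Conditionally on $Z_L$, the variables $X_a(k)$ are centred and jointly Gaussian, with covariance $\delta_{ab}\,p_a\ip k{k'}$.
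\end{lemma}

\pf Since $E_{L'}E_{L''}=E_L$ when $L'\ominus L\perp L''\ominus L$, the algebras $Z_{L\oplus\R h_j}$ are conditionally independent over $Z_L$. Let $X$ be a finite real combination of the $X_a$. Conditionally on $Z_L$, the $X(h_j)$ are independent, identically distributed and centred, with bounded variance. By linearity and rotation invariance, $n^{-1/2}\sum_{j\le n}X(h_j)$ has the same conditional law as $X(h_1)$. By the central limit theorem this law is Gaussian. The joint statement follows from the conditional independence.
\qed

Fix $h$, and let $\Pi_L$ be the projection of $L^2(Z)$ onto the closed span of $Z_{h^\perp}\E(L,h)$. The map
\begin{equation}\label{coefficients}
(c_a)\mapsto\sum_ac_aX_a
\end{equation}
is an isometry from $\bigoplus_ap_aL^2(Z_{h^\perp})$ onto the range of $\Pi_L$. If a contraction $T$ is the identity on $L\oplus\R h$, then $\F(T)(c_aX_a)=(\F(T)c_a)X_a$, and likewise for $T^*$. So $\Pi_L$ commutes with such $\F(T)$. It also commutes with $Z_{h^\perp}$ and with complex conjugation.

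The second part of the next lemma is the essential step. It uses the fact that $M$ is generated by fields, and it excludes new Gaussian variables in the higher particle spaces.

\begin{lemma}\label{key}
Let $L$ be large and orthogonal to $h$.

\noindent{\rm a)} If $L_1,L_2$ are finite dimensional and $L,L_1,L_2,\R h$ are mutually orthogonal, then $\Pi_{L\oplus L_2}\Pi_{L\oplus L_1}=\Pi_L$.

\noindent{\rm b)} Let $e\perp L\oplus\R h$ be a unit vector. If $Y\in\E(L\oplus\R e,h)$ has exactly one particle in the direction $e$, then $\Pi_LY=Y$.
\end{lemma}

\pf a) Choose $O_n\in\Or(\K)$ which fix $L_1\oplus\R h$ pointwise, map $L$ onto $L\oplus L_2$, and converge strongly to the identity on $L$. Let $X\in\E(L\oplus L_1,h)$. Then $X'=X-\Pi_LX$ lies in $\F(L\oplus L_1\oplus\R h)$, so $\F(O_n)X'\to X'$. Since
\[
\Pi_{L\oplus L_2}\F(O_n)X'=\F(O_n)\Pi_LX'=0,
\]
we get $\Pi_{L\oplus L_2}X=\Pi_LX$. The claim follows by $Z_{h^\perp}$-linearity.

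b) The vector $Y-\Pi_LY$ satisfies the same hypotheses. So we may assume that $Y$ is real and $\Pi_LY=0$, and we must show that $Y=0$. Put $L'=L\oplus\R e$. Let $R_L$ be the projection onto the closed span of $M_L\E(L,h)$, which lies in $\F(L\oplus\R h)$, and define $R_{L'}$ likewise.

Choose $O_n$ which fix $h$, map $L$ onto $L'$, and converge strongly to the identity on $L$. For $\eta\in\F(L)$ we have $R_{L'}\om(h)\F(O_n)\eta=\F(O_n)R_L\om(h)\eta$. Since $\om(h)$ is isometric on $\F(L')$, passing to the limit gives
\begin{equation}\label{stable}
R_{L'}\om(h)\eta=R_L\om(h)\eta\qquad(\eta\in\F(L)).
\end{equation}
Let $a\in M_{L'}$, $b\in M_L$ and $X\in\E(L,h)$. By (\ref{compress}), applied to bounded approximations of $X$ and $Y$,
\[
\ip{Y}{abX}=\rho\big(E_{L'}(YX)\,ab\big)=0.
\]
The passage to the limit is justified by $|\rho(zab)|\le\|z\|_1\|ab\|$ for $z\in Z$. Thus $R_La^*Y=0$, while $R_{L'}a^*Y=a^*Y$. By (\ref{stable}),
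\[
Y\perp M_{L'}\,\om(h)\,\F(L).
\]
As $Y$ is real and central, the conjugate of $\ip Y{a\om(h)b\Omega}$ is $\ip Y{b^*\om(h)a^*\Omega}$. Hence also $Y\perp M_L\,\om(h)\,\F(L')$.

By Lemma \ref{basic} b), $Y$ is orthogonal to every monomial vector which contains $\om(h)$ once, $\om(e)$ once, and otherwise only fields over $L$. By (F2), $Y$ lies in the closed span of these vectors. So $Y=0$.
\qed

\begin{proposition}\label{generation}
If $L$ is large, $Z$ is generated by $Z_L$ and the $X_a(k)$, $k\in\K_1$.
\end{proposition}

\pf Let $B$ be the generated algebra. By Lemma \ref{polar} it suffices to show that every multilinear $X\in L^2(Z)$ lies in $L^2(B)$. We use induction on the order $n$, the case $n=0$ being clear.

Take $h=h_n$, and for $j<n$ put $L_j=L\oplus\mathrm{lin}(h_i:i<n,\ i\ne j)$. By Lemma \ref{key} b), $\Pi_{L_j}X=X$ for all $j<n$. By part a), $\Pi_LX=X$; for $n=1$ this holds by definition. So $X=\sum_ac_aX_a(h_n)$. The isometry (\ref{coefficients}) intertwines the operators $\F(T)$ with $T$ equal to the identity on $L\oplus\R h_n$. Hence each $c_a$ is multilinear of order $n-1$, and lies in $L^2(B)$.
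\qed

For a real Hilbert space $H$ let $\G(H)$ be the $L^\infty$-algebra of the standard Gaussian process $g(v)$, $v\in H$. For $\tau\in H^{\otimes n}$ and orthonormal $h_j\in\K$ define $I(\tau)\in L^2(\G(H\otimes\K))$ by linear and continuous extension of $v_1\otimes\dots\otimes v_n\mapsto\prod_jg(v_j\otimes h_j)$. The next auxiliary lemma is a form of Tannaka duality. Compare \cite{Sch} for tensor algebras in finite dimension and \cite{LPT} for factors of Gaussian systems.

\begin{lemma}\label{tannaka}
Let $A\subset\G(H\otimes\K)$ be an $\Or(\K)$-invariant von Neumann subalgebra, and put $\T_n=\{\tau\in H^{\otimes n}:I(\tau)\in L^2(A)\}$. Let $H_0$ be the closed span of the ranges of the elements of $\T_2$, viewed as operators. Then $\T_n\subset H_0^{\otimes n}$, the group $G\subset\Or(H_0)$ which fixes all $\T_n$ pointwise is compact, and $A=\G(H_0\otimes\K)^G$.
\end{lemma}

\pf The variables $I(\tau)$ have all moments, and $A$ is invariant under the conditional expectations given by subspaces of $\K$. Multiply $I(\tau)$ and $I(\tau')$, formed with lists of vectors $h_j$ which partly overlap, and integrate out the common directions. This shows that the closed spaces $\T_n$ are stable under permutations, tensor products and contractions between two tensors.

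In particular $\T_2$ is a closed $*$-algebra of Hilbert--Schmidt operators. It contains a positive element with support $H_0$, and hence the spectral projections $e_k$ of that element. These have finite rank and sum to $1_{H_0}$. Contracting $\tau\in\T_n$ with itself in all places but one shows that $\tau\in H_0^{\otimes n}$. The group $G$ is a closed subgroup of the compact group $\mathcal U=\prod_k\Or(e_kH)$.

Let $\tau'\in(H_0^{\otimes n})^G$ be orthogonal to $\T_n$, and let $\tau\in\T_m$. By the first fundamental theorem for orthogonal groups, the $\mathcal U$-invariant tensors are spanned by permutations of tensor products of the $e_k$. Contracting such a tensor with $\tau$ gives an element of $\T_n$. So $\tau'\otimes\tau$ is orthogonal to all $\mathcal U$-invariant tensors, and
\[
\int_{\mathcal U}\ip{\tau'}{u\tau'}\ip{\eta}{u\tau}\,du=0\qquad(\eta\in H_0^{\otimes m}).
\]
The functions $u\mapsto\ip\eta{u\tau}$ span a unital algebra which separates the points of $\mathcal U/G$. By the Stone--Weierstrass theorem $\ip{\tau'}{u\tau'}$ vanishes identically, so $\tau'=0$.

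Thus $A$ and $\G(H_0\otimes\K)^G$ have the same multilinear vectors. Lemma \ref{polar}, with $L=0$, applies equally to the Wiener chaos decomposition and shows that the two algebras coincide.
\qed

\begin{theorem}\label{centre}
Let $\bt$ be multiplicative and positive definite, and let $\dim\K=\infty$. There are a real Hilbert space $H$, a compact group $G\subset\Or(H)$ and a state preserving $\Or(\K)$-equivariant isomorphism
\[
Z\big(M(\K)\big)\cong\G(H\otimes\K)^G .
\]
\end{theorem}

\pf Take $L$ large and write $Z_L=L^\infty(Y)$. By Lemma \ref{gauss} and Proposition \ref{generation}, the rule $X_a(k)\mapsto p_a\,g(\delta_a\otimes k)$ defines an embedding
\[
Z\to L^\infty\big(Y;\G(\ell\otimes\K_1)\big).
\]
It is state preserving, $\Or(\K_1)$-equivariant, and the identity on $Z_L$. For $z\in Z_{\K_1}$ we have $E_L(z)=\rho(z)$. So the value of $z$ at almost every $y\in Y$ has expectation $\rho(z)$.

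Choose a countable dense subgroup of $\Or(\K_1)$ and a countable weakly dense $*$-subalgebra of $Z_{\K_1}$ over $\mathbb Q[i]$ which is invariant under it. For almost every $y$, evaluation at $y$ is a state preserving equivariant $*$-homomorphism on this subalgebra. It extends to a normal equivariant embedding $Z_{\K_1}\to\G(\ell\otimes\K_1)$. An isometry of $\K$ onto $\K_1$ identifies $Z$ with $Z_{\K_1}$. Now apply Lemma \ref{tannaka}.
\qed

Let $L$ be large and let $X\in\E(L,h)$ with $E_L|X|^2$ bounded. By (\ref{compress}), $X$ is bounded on $\F(L)$. So we can define a bounded operator $\kappa(X)$ on $\F(L)$ by
\[
\ip\xi{\kappa(X)\eta}=\ip{\bar X\xi}{\om(h)\eta}.
\]
The map $\kappa$ is linear and $\kappa(\bar X)=\kappa(X)^*$. It is also injective. Indeed $\kappa(X)=0$ means $\bar X\perp M_L\om(h)\F(L)$, and by (F2) the closed span of this set contains $\bar X$.

\begin{corollary}\label{factor}
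Let $\bt$ be multiplicative and positive definite, and let $\dim\K=\infty$.

\noindent{\rm a)} Either $M(\K)$ is a factor, or $Z$ is diffuse and $L^2(Z)$ contains a nonzero two-particle vector.

\noindent{\rm b)} Let $\bt$ be invariant under cyclic rotations. For a diagram $d$ with two legs let $d^r$ be obtained by moving its first point to the end. Then $M(\K)$ is a factor if and only if the differences $d-d^r$ span a dense subspace of $V_2$.

\noindent{\rm c)} If $M(\K)$ is not a factor, there is a $c>0$ such that for all $n$
\[
\sum_{\V\in\mathcal P_2(2n)}\bt(\V)\ge c^{2n}(2n-1)!!\,.
\]
In particular $M(\K)$ is a factor whenever the fields are bounded.
\end{corollary}

\pf a) If $H\ne0$, the compact group $G$ fixes a nonzero finite rank projection. This gives a centred $\chi^2$ variable in the two-particle space.

b) The vacuum is a faithful trace. So $\xi\in L^2(Z)$ if and only if $\ip\xi{ab\Omega}=\ip\xi{ba\Omega}$ for all $a,b\in M$. By (F3) and Lemma \ref{basic} b), this says that $\ip\xi{\om(f_1)\dots\om(f_n)\Omega}$ is invariant under cyclic permutations. For $\xi=\psi(v;h_1,h_2)$ this number equals
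\[
\sum_d\ip vd\prod_{(k,l)\in d}\ip{f_k}{f_l}\prod_{i=1,2}\ip{h_i}{f_{\mathrm{leg}\,i}},
\]
where $d$ runs over the diagrams on $n$ points with two legs. So the condition is $\ip v{d-d^r}=0$ for all $d$. Now use a) and Lemma \ref{polar}.

c) By Proposition \ref{generation} and Theorem \ref{centre}, $\E(L,h)\neq0$. So there is a real $X\in\E(L,h)$ such that $p=E_L(X^2)$ is a nonzero projection. The operator $\kappa(X)=p\kappa(X)p$ is selfadjoint and nonzero. Changing the sign of $X$ if necessary, choose a unit vector $\xi\in p\F(L)$ with $c=\ip\xi{\kappa(X)\xi}>0$. The multilinear form
\[
(k_1,\dots,k_{2n})\mapsto\ip{X(k_1)\dots X(k_{2n-1})\xi}{\om(k_{2n})\xi}
\]
on $\K_1$ is $\Or(\K_1)$-invariant, so it is a combination of pairings. To find the coefficient of a pairing, give its pairs the vectors $h_1,\dots,h_n$, with $k_{2n}=h_1$. By (\ref{compress}) each factor $X(h_j)^2$, $j\ge2$, may be replaced by $p$. So every coefficient equals $c$, and
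\[
\ip{X^{2n-1}\xi}{\om(h)\xi}=(2n-1)!!\,c .
\]
In the state $\xi$ the operators $X$ and $\om(h)$ commute, $X$ is a standard Gaussian, and $\om(h)$ has its vacuum distribution. H\"older's inequality gives $\rho(\om(h)^{2n})\ge c^{2n}(2n-1)!!$.
\qed

We end by listing the centres of the algebras $\Gamma_\bt(\K)$ when the functor is continuous. The multiplicity bound in the proof is modelled on the one for ergodic actions of compact groups \cite{HLS,Bo}.

\begin{theorem}
Let $G\subset\Or(H)$ be compact and $\dim\K=\infty$. The pair $(G,H)$ occurs in Theorem \ref{centre} for some $\bt$ with $\beta(\bt)=1$ if and only if $H$ has a cyclic vector for $G$.
\end{theorem}

\pf We split the proof in three steps.

\noindent1. \textit{Necessity.} Let $\iota_1,\dots,\iota_r:\C^n\to H_\C$ be isometric embeddings of one irreducible representation, with orthogonal ranges. We show that $r\le n$. Then $H$ is contained in the regular representation of $G$, and so it is cyclic.

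The random vectors $g^\alpha(f)=(g(\iota_\alpha\delta_i\otimes f))_{i\le n}$ all transform under $G$ by the same unitary matrices. Let $L$ be large, with orthonormal basis $(f_j)$. Almost surely the vectors $g^1(f_j)$ span $\C^n$, and the Gram--Schmidt procedure gives a random orthonormal basis $u_1,\dots,u_n$. The variables $X_{i\alpha}(h)=\ip{u_i}{g^\alpha(h)}$ are $G$-invariant. They lie in $\E(L,h)$ and are conditionally orthonormal. So the operators $\kappa_{i\alpha}=\kappa(X_{i\alpha})$ are linearly independent.

Take orthonormal $h,h'\perp L$. The variable
\[
z=\sum_i\overline{X_{i\alpha}(h)}\,X_{i\gamma}(h')=\ip{g^\alpha(h)}{g^\gamma(h')}
\]
is affiliated with $Z_{L^\perp}$. All the variables here have finite moments in every vector state of $\F(L)$. Since $\F(P_{L\oplus\R h})\F(P_{L\oplus\R h'})=\F(P_L)$, we get
\[
\sum_i\ip{\kappa_{i\alpha}\xi}{\kappa_{i\gamma}\eta}=\ip{\om(h)\xi}{z\,\om(h')\eta}\qquad(\xi,\eta\in\F(L)).
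\]
Truncating the three operators on the right gives elements $b\in M$ with $b\Omega\in\F(L^\perp)$. Let $O_m\to P_L$ fix $L$ pointwise. Since $\Omega$ is separating, $\F(O_m)b\F(O_m)^*$ tends weakly to $\rho(b)1$. Hence $\ip\xi{b\eta}=\rho(b)\ip\xi\eta$.

It follows that $\sum_i\kappa_{i\alpha}^*\kappa_{i\gamma}$ is scalar, and in the same way so is $\sum_i\kappa_{i\alpha}\kappa_{i\gamma}^*$. Both scalar matrices are strictly positive. After a linear change in the index $\alpha$ they become $\delta_{\alpha\gamma}$ and $\lambda_\alpha\delta_{\alpha\gamma}$. The $n\times r$ operator matrix $K=(\kappa_{i\alpha})$ is then an isometry. Summing the diagonal entries of $KK^*\le1$ gives $\sum_\alpha\lambda_\alpha\le n$. The isometry $(\lambda_\alpha^{-1/2}\kappa_{i\alpha}^*)$ similarly gives $\sum_\alpha\lambda_\alpha^{-1}\le n$. Adding the two inequalities gives $r\le n$.

\medskip\noindent2. \textit{A construction.} For $H=0$ take the free Brownian motion. Otherwise let $v$ be a cyclic unit vector and $\Delta\subset G$ a countable dense subgroup. Choose a probability measure $\mu$ on $\Delta$ which charges every point. Let $\nu$ be the image of $\frac12(\delta_1+\mu)$ under $\gamma\mapsto\gamma v$. We can arrange that the atoms of $\nu$ have pairwise different masses.

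Let $l(\cdot)$ be the creation operators on the full Fock space over $\ell^2(\Delta)\otimes\K_\C$, and put
\[
c_\gamma(f)=\sqrt{\mu(\gamma)}\;l(\delta_\gamma\otimes f)+\sqrt{\mu(\gamma^{-1})}\;l(\delta_{\gamma^{-1}}\otimes f)^*.
\]
These operators generate a free Araki--Woods algebra $\mathcal B$, on which the vacuum state is faithful \cite{Sh}. Consider $\mathcal N=(\G(H\otimes\K)\rtimes\Delta)\,\bar\otimes\,\mathcal B$, with its faithful product state $\varphi$ and with the unitaries $U_\gamma$ of the crossed product. Put
\[
\sqrt2\,\om(f)=g(v\otimes f)+\sum_\gamma U_\gamma^*\otimes c_\gamma(f).
\]
The sum equals $b(f)+b(f)^*$, where $b(f)=\sum_\gamma\sqrt{\mu(\gamma)}\,U_\gamma^*\otimes l(\delta_\gamma\otimes f)$ is bounded. The classical and free Wick rules give (\ref{moments}) with
\[
\bt(\V)=2^{-|\V|}\sum_{\V'\subset\V\text{ noncrossing}}\mathbb E\prod_{(k,l)\in\V\setminus\V'}\ip{\gamma(k)v}{\gamma(l)v}.
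\]
Here the pairs of $\V'$ carry independent labels with law $\mu$, and $\gamma(k)$ is the product of the labels of the pairs embracing $k$, from the outside in. For pairs filling an interval, the labels from outside the interval form a common prefix, which cancels in the inner products. So $\bt$ is multiplicative.

It is positive definite by \cite[Theorem 4.6]{GM}. As in Proposition \ref{continuity}, the fields generate a copy $M\subset\mathcal N$ of $M(\K)$. Since $\varphi$ is faithful, $\beta(\bt)=1$.

\medskip\noindent3. \textit{Its centre.} The algebra $A=\G(H\otimes\K)^G$ is central in $\mathcal N$. Let $E_A$ be the $\varphi$-preserving expectation onto it. For large $L$, let $E_L$ be the expectation onto the algebra $\mathcal N_L$ built over $L$. It is a weak limit of automorphisms induced by $\Or(\K)$, so it preserves $M$.

For a unit vector $e\perp L$ define $\Phi(X)=E_L(\om(e)X\om(e))$ on $\mathcal N_L$, as a limit of truncations. This normal map preserves $M\cap\mathcal N_L$ and fixes $Z\cap\mathcal N_L$. It is the average of the two state preserving completely positive maps
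\[
xU_\gamma\otimes y\mapsto\ip v{\gamma v}\,xU_\gamma\otimes y,\qquad
x\otimes y\mapsto\varphi(y)\sum_\gamma\mu(\gamma)\,U_\gamma xU_\gamma^*\otimes1 .
\]
By strict convexity of the $L^2$-norm, a fixed point of $\Phi$ lies in the crossed product and commutes with every $U_\gamma$. By the Wick rule, the expectation of an element of $M$ onto the crossed product lies in $\G(H\otimes\K)$. So the fixed points of $\Phi$ in $M\cap\mathcal N_L$ lie in $A$.

Since $L$ is arbitrary, $Z\subset A$. Moreover $\Phi$ is $(A\cap\mathcal N_L)$-linear and preserves $\varphi$. So for $X\in M\cap\mathcal N_L$, a weak cluster point of the Ces\`aro means of $\Phi^n(X)$ equals $E_A(X)$. Hence $Z=E_A(M)$.

Apply Lemma \ref{tannaka} to $Z$, obtaining $\T_n$, $H_0$ and a group $G'$. Take a product of $r$ blocks $\om(e_j)\om(h_{j,1})\dots\om(h_{j,n_j})\om(e_j)$, with all vectors orthonormal. Integrate out the $e_j$ and apply $E_A$. This shows that the spaces $\T_n$ contain the tensors
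\[
\int_G\bigotimes_{j=1}^r\Big(\int(\gamma x)^{\otimes n_j}\,d\nu(x)\Big)\,d\gamma .
\]
For $r=1$ and $n_1=2$ this is an injective operator, because $v$ is cyclic. So $H_0=H$, and $G\subset G'$ because $Z\subset A$.

Any $u\in G'$ fixes all these tensors. By the Stone--Weierstrass theorem it preserves the law of the random measure $\gamma_*\nu$, where $\gamma$ is Haar distributed. The support of this law is the orbit of $\nu$, so $u_*\nu=\gamma_*\nu$ for some $\gamma\in G$. Then $\gamma^{-1}u$ fixes each atom of $\nu$, since the masses are different. The atoms span a dense subspace of $H$, so $u=\gamma$. Thus $G'=G$ and $Z=A$.
\qed

\end{document}
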